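\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AH}{\mathcal{A}_{\mathrm{H}}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\down}{{\downarrow}}
\newcommand{\skal}[2]{\langle\,#1\,|\,#2\,\rangle}

\title{Gelfand--Naimark Theorems for Ordered $^*$-Algebras\\ beyond the $\sigma$-Bounded Case}
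\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schötz has shown that $\sigma$-bounded closed ordered $^*$-algebras have faithful representations as operators, and also as functions if they are radical and commutative. It is shown here that the operator theorem holds for all closed ordered $^*$-algebras if the scalars are enlarged to the almost everywhere finite continuous functions on a Stonean space. For complex scalars the exact range of both theorems is determined: the dominating sequence can be replaced by a net over a directed set $D$ if and only if $D$ has a combinatorial property called tameness. Every countable union of sets whose countable subsets are bounded is tame. The converse follows from the P-ideal dichotomy, and fails if there is a coherent Suslin tree. If $D$ is a join-semilattice, then tameness also characterizes the range of the underlying theorem on extremal positive linear functionals. For general $D$ it does not.
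\end{abstract}

\section{Introduction}

An \emph{ordered $^*$-algebra} is a unital complex $^*$-algebra $\A$ with a vector space order on its Hermitian elements $\AH$ such that $\Unit$ is positive and $a^*ba$ is positive whenever $b$ is. It is \emph{closed} if this order is Archimedean. Algebras of functions and algebras of possibly unbounded operators on a pre-Hilbert space are of this kind, and a Gelfand--Naimark theorem in this setting is a converse to that observation.

Such theorems were obtained by Schötz \cite{S1} for \emph{$\sigma$-bounded} algebras, those in which every Hermitian element lies below some member of a fixed increasing sequence. Extending work of Kadison \cite{Kad}, he proved that the order of a $\sigma$-bounded Archimedean ordered vector space is induced by its extremal positive linear functionals. He deduced that a $\sigma$-bounded closed ordered $^*$-algebra has a faithful representation as operators, and a faithful representation as functions if it is radical and commutative \cite[Thms.~3.9, 4.10, 4.29]{S1}. The hypothesis cannot simply be deleted, since the algebra of measurable functions on $[0,1]$ modulo null sets has no state. In \cite{S2} he removed it in the commutative case by allowing functions that are defined only almost everywhere, as had been done for lattice-ordered algebras in \cite{HJ}. For everywhere defined functions, \cite[Thm.~37]{S2} again assumes $\sigma$-boundedness.

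This leaves two questions. What is true for non-commutative algebras without any boundedness assumption? And if the scalars are to remain complex numbers, how far can $\sigma$-boundedness be weakened?

The first question is answered by Theorem~\ref{thm:module}: an ordered $^*$-algebra is closed if and only if it has a faithful representation on a pre-Hilbert module over the complexification of some $C^\infty(K)$. The representation can be generated by a single pure state with values in this algebra. This is a non-commutative counterpart of the main theorem of \cite{S2}, and its proof is a short application of classical vector lattice theory.

Most of the work goes into the second question. Call an algebra \emph{$D$-bounded} if it is dominated by an increasing net over the directed set $D$, so that $\sigma$-boundedness is the case $D=\NN$. The main Theorem~\ref{thm:main} states that the operator theorem, the function theorem, and even the mere existence of states each hold for all $D$-bounded algebras of the relevant kind if and only if $D$ is \emph{tame}. Tameness is a property of the order of $D$ alone and is examined in Section~\ref{sec:tame}. It holds whenever $D$ is a countable union of sets whose countable subsets are bounded, which allows arbitrarily large cofinality. It fails for $\NN^\NN$ and for the finite subsets of $\omega_1$. Under the P-ideal dichotomy this simple sufficient condition is also necessary, but its necessity cannot be proved in ZFC.

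Section~\ref{sec:order} treats ordered vector spaces. The theorem on extremal functionals extends to all tame join-semilattices, and to no other join-semilattices. Proposition~\ref{prop:noextremal} shows that for a general tame set there may be enough positive functionals but not enough extremal ones, which cannot happen in the $\sigma$-bounded case. The representation theorems are proved in Section~\ref{sec:alg}.

\section{Preliminaries}

We write $\NN=\{1,2,\dots\}$, and results of \cite{S1} are numbered as in its version of March 2022. Directed sets are non-empty and directed upwards. In a directed set $D$ we put $\down d=\{e\in D\mid e\le d\}$, and ``bounded'' means bounded above.

An ordered vector space $V$ with positive cone $V^+$ is \emph{Archimedean} if $v\le\epsilon w$ for some $w\in V^+$ and all $\epsilon>0$ implies $v\le 0$. A subspace is \emph{majorizing} if every vector lies below one of its elements. On a directed $V$, a positive linear functional $\omega$ is \emph{extremal} if every linear functional $\rho$ with $0\le\rho\le\omega$ is a multiple of $\omega$. The order is \emph{induced} by a set of positive linear functionals if for every $v\notin V^+$ one of them is negative at $v$.

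\begin{definition}
Let $D$ be a directed set. An ordered vector space $V$ is \emph{$D$-bounded} if there is an increasing net $(v_d)_{d\in D}$ in $V^+$, called a \emph{dominating net}, such that every $v\in V$ fulfils $-v_d\le v\le v_d$ for some $d\in D$. An ordered $^*$-algebra $\A$ is $D$-bounded if $\AH$ is.
\end{definition}

Note that every directed $V$ is $V^+$-bounded, and that $\AH$ is always directed.

A \emph{state} on $\A$ is a Hermitian linear functional that is positive on $\AH$ and maps $\Unit$ to $1$. It is \emph{pure} if it is extremal on $\AH$. The algebra is \emph{radical} if $\Unit\le a$ and $0\le ab$ imply $0\le b$ for commuting $a,b\in\AH$. A \emph{faithful representation as operators} is a unital $^*$-homomorphism to the adjointable endomorphisms of a pre-Hilbert space that is an order embedding on $\AH$. A \emph{faithful representation as functions} is such a map to $\CC^X$ for a set $X$. Either forces $\A$ to be closed, and the latter also forces it to be radical and commutative.

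The following results are Prop.~3.3, Thm.~2.4, Prop.~4.9, Thm.~4.25 and Cor.~4.28 of \cite{S1}, in the form in which we need them. The first two go back to \cite{Schm}.

\begin{theorem}\label{thm:S}
Let $V$ be a directed ordered vector space and $\A$ an ordered $^*$-algebra.
\begin{enumerate}
\item\label{S:cap} Let $U\subseteq V$ be absorbing, balanced and directed, and let $\omega$ be a positive linear functional with $\omega\le1$ on $U$. If $\omega(v)<0$, then $\rho(v)<0$ for some extremal positive linear functional $\rho$.
\item\label{S:ext} An extremal positive linear functional on a majorizing subspace of $V$ extends to one on $V$.
\item\label{S:op} $\A$ has a faithful representation as operators if and only if the order on $\AH$ is induced by its positive linear functionals.
\item\label{S:fun} Let $\A$ be radical and commutative. Then its pure states are multiplicative, and $\A$ has a faithful representation as functions if and only if the order on $\AH$ is induced by its extremal positive linear functionals.
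\end{enumerate}
\end{theorem}

For a Stonean (extremally disconnected compact Hausdorff) space $K$, let $C^\infty(K)$ be the set of continuous functions $K\to[-\infty,\infty]$ that are finite on a dense set. It is a Dedekind complete vector lattice and a commutative algebra, with operations computed pointwise on dense open sets. Its complexification is denoted by $\mathcal{R}_K$. We use these classical facts, see \cite{AB,KG,LZ}:

\begin{theorem}\label{thm:VL}
\leavevmode
\begin{enumerate}
\item\label{VL:ded} Every directed Archimedean ordered vector space $V$ is an ordered subspace of a Dedekind complete vector lattice in which each element is both the supremum of a subset of $V$ and the infimum of a subset of $V$.
\item\label{VL:MO} (Maeda--Ogasawara) A Dedekind complete vector lattice with a weak order unit is isomorphic to an order ideal of some $C^\infty(K)$, the unit corresponding to the constant function $1$.
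\item\label{VL:Kan} (Kantorovich) A positive linear map from a majorizing subspace of an ordered vector space to a Dedekind complete vector lattice has a positive linear extension to the whole space.
\item\label{VL:hom} Extremal positive linear functionals on a vector lattice are lattice homomorphisms.
\end{enumerate}
\end{theorem}

\section{Tame Directed Sets}\label{sec:tame}

\begin{definition}
A \emph{colouring} of a directed set $D$ is a map $\chi$ from the non-empty finite sequences in $D$ to $\NN$. A \emph{solution} for $\chi$ consists of numbers $k_n\in\NN$ and sets $X_n\subseteq D$, $n\in\NN$, with $\bigcup_nX_n=D$ and with the following property:
\begin{itemize}
\item[$(*)$] For all $m\in\NN$ and all finite sets $F_1\subseteq X_1,\dots,F_m\subseteq X_m$ there are $d_1,\dots,d_m\in D$ such that $F_n\subseteq\down d_n$ and $\chi(d_1,\dots,d_n)\le k_n$ for all $n\le m$.
\end{itemize}
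We call $D$ \emph{tame} if every colouring of $D$ has a solution.
\end{definition}

Property $(*)$ persists when $X_n$ is replaced by $\bigcup_{d\in X_n}\down d$, so the $X_n$ may be assumed to be lower sets. If $D$ has a cofinal sequence $(d_n)$, then $X_n=\down d_n$ and $k_n=\chi(d_1,\dots,d_n)$ is a solution. Much less is sufficient:

\begin{definition}
A subset $X$ of a directed set $D$ is \emph{countably bounded} if every countable subset of $X$ has an upper bound in $D$, and \emph{countably directed} if such a bound can always be found in $X$. We call $D$ \emph{almost $\sigma$-bounded} if it is a countable union of countably bounded subsets.
\end{definition}

\begin{proposition}\label{prop:almost}
If $D=\bigcup_nX_n$ with every $X_n$ countably bounded, then every colouring of $D$ has a solution with these sets $X_n$. In particular, $D$ is tame.
\end{proposition}

\begin{proof}
We choose $k_1,k_2,\dots$ recursively such that $(*)$ holds even for countable sets $F_n$. Assume that $k_1,\dots,k_{m-1}$ have been chosen and that no value of $k_m$ works. For every $k\in\NN$ pick countable sets $F_n^k\subseteq X_n$, $n\le m$, for which $(*)$ fails with $k_m=k$, and put $F_n=\bigcup_kF^k_n$. By induction there are upper bounds $d_1,\dots,d_{m-1}$ of $F_1,\dots,F_{m-1}$ with $\chi(d_1,\dots,d_n)\le k_n$ for $n<m$. Let $d_m$ be an upper bound of $F_m$. This contradicts the choice of the $F^k_n$ for $k=\chi(d_1,\dots,d_m)$.
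\end{proof}

\begin{example}\label{ex:tame}
The lattice $\NN\times\kappa$ is tame for every regular uncountable cardinal $\kappa$. The lattice $\NN^\NN$ is not tame. Indeed, let $\chi(d_1,\dots,d_n)=\max_{i\le n}d_i(n)$. For a solution, every $d\in X_i$ would fulfil $d(n)\le k_n$ for $n\ge i$, so no $X_i$ would contain the sequence $(k_n+1)_n$. The finite subsets of $\omega_1$ are not tame either: apply part~(\ref{T:ctble}) of the next lemma to the singletons.
\end{example}

An ideal $\mathcal{I}$ of countable subsets of a set $S$, containing all finite subsets, is a \emph{P-ideal} if for all $A_1,A_2,\ldots\in\mathcal{I}$ there is $A\in\mathcal{I}$ such that every $A_j\setminus A$ is finite. The ideal in the next lemma is the one used to classify cofinal types of size $\aleph_1$, see \cite{RT}.

\begin{lemma}\label{lem:ideal}
Let $D$ be tame, and let $\mathcal{I}$ be the ideal of all countable $A\subseteq D$ such that $A\cap\down d$ is finite for every $d\in D$.
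\begin{enumerate}
\item\label{T:ctble} If $B\subseteq D$ and $B\cap\down d$ is finite for every $d\in D$, then $B$ is countable.
\item\label{T:frechet} Every countable unbounded subset of $D$ contains an infinite element of $\mathcal{I}$.
\item\label{T:P} $\mathcal{I}$ is a P-ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we define a colouring and take a solution whose sets $X_n$ are lower sets.

For (\ref{T:ctble}) let $\chi(d_1,\dots,d_n)=1+|B\cap\down d_n|$. Then $|B\cap X_n|\le k_n$ by $(*)$.

For (\ref{T:frechet}) let $\{a_1,a_2,\dots\}$ be unbounded, and let $\chi(d_1,\dots,d_n)$ be the least $j$ with $a_j\notin\down d_1\cup\dots\cup\down d_n$, which exists because $D$ is directed. Applying $(*)$ to the sets $F_i=X_i\cap\{a_1,\dots,a_{k_n}\}$, $i\le n$, we find $b_n\in\{a_1,\dots,a_{k_n}\}$ outside $X_1\cup\dots\cup X_n$. If $d\in X_i$, then $b_n\not\le d$ for all $n\ge i$. So $\{b_n\mid n\in\NN\}$ is infinite and belongs to $\mathcal{I}$.

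For (\ref{T:P}) let $A_1,A_2,\ldots\in\mathcal{I}$ and $\chi(d_1,\dots,d_n)=1+\sum_{i,j\le n}|A_j\cap\down d_i|$. By $(*)$, the set $A_j\cap X_i$ has at most $k_{\max(i,j)}$ elements. Hence $A=\bigcup_j\bigl(A_j\setminus(X_1\cup\dots\cup X_j)\bigr)$ contains all but finitely many elements of each $A_j$. For $d\in X_i$ we have $A\cap\down d\subseteq\bigcup_{j<i}A_j\cap\down d$, so $A\in\mathcal{I}$.
\end{proof}

The \emph{P-ideal dichotomy} (PID) is the following statement: for every P-ideal $\mathcal{I}$ on a set $S$, either some uncountable subset of $S$ has all its countable subsets in $\mathcal{I}$, or $S$ is a countable union of sets that contain no infinite element of $\mathcal{I}$. It follows from the proper forcing axiom and is consistent relative to a supercompact cardinal \cite{T00}.

Write $A=^*B$ if the sets $A$ and $B$ differ by a finite set. Consider sets $A_\alpha\subseteq\alpha$, $\alpha<\omega_1$, with $A_\beta\cap\alpha=^*A_\alpha$ for $\alpha<\beta$. Let $T$ be the tree of all pairs $(\alpha,A)$ with $A\subseteq\alpha$ and $A=^*A_\alpha$, where $(\alpha,A)\le(\beta,B)$ means that $\alpha\le\beta$ and $A=B\cap\alpha$. We call $T$ a \emph{coherent Suslin tree} if it has no uncountable antichain. Such trees exist under $\diamondsuit$ and after adding a Cohen real, see \cite{Lar,T87,Esk}.

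\begin{theorem}\label{thm:pid}
Under PID, a directed set is tame if and only if it is almost $\sigma$-bounded. If there is a coherent Suslin tree, then there is a tame lattice that is not almost $\sigma$-bounded.
\end{theorem}

\begin{proof}
Let $D$ be tame and apply PID to the P-ideal $\mathcal{I}$ of Lemma~\ref{lem:ideal}. Part~(\ref{T:ctble}) excludes the first alternative. By part~(\ref{T:frechet}), the sets in the second alternative are countably bounded. Together with Proposition~\ref{prop:almost} this proves the first claim.

Now let $T$ be a coherent Suslin tree. Let $D$ be the lattice, under inclusion, of all $d\subseteq\omega_1$ such that $d\setminus A_\alpha$ is finite for some $\alpha$. By coherence, $(d\cap\alpha)\setminus A_\alpha$ is then finite for all $\alpha$. If $S$ is a lower set in $T$, then the minimal elements of $T\setminus S$ form an antichain, so their heights are smaller than some $\gamma(S)<\omega_1$. Consequently,
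\begin{equation}\label{eq:suslin}
\text{if $(\alpha,A)\in S$ and $\alpha\ge\gamma(S)$, then all extensions of $(\alpha,A)$ are in $S$.}
\end{equation}

Assume that $D$ is almost $\sigma$-bounded. Considering singletons gives an uncountable $Y\subseteq\omega_1$ all of whose countable subsets are in $D$. The lower set $S=\{(\alpha,A)\in T\mid Y\cap\alpha\subseteq A\}$ then meets every level of $T$. But every element of $T$ has an extension outside $S$, obtained by omitting one large element of $Y$. This contradicts \eqref{eq:suslin}.

It remains to solve an arbitrary colouring $\chi$ of $D$. For finite sets $G_1,\dots,G_m\subseteq\omega_1$ and $k_1,\dots,k_m\in\NN$, let $S(G_1,\dots,G_m;k_1,\dots,k_m)$ be the lower set of those $(\alpha,A)\in T$ for which there are $d_1,\dots,d_m\in D$ with
\[
A\cup G_n\subseteq d_n\quad\text{and}\quad\chi(d_1,\dots,d_n)\le k_n\qquad\text{for all }n\le m .
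\]
Closing off in countably many steps, we find $\delta<\omega_1$ such that $\gamma(S)\le\delta$ for each of these sets $S$ whose parameters $G_n$ are subsets of $\delta$. Write $\delta$ as the union of an increasing sequence of finite sets $G_n$ and put
\[
a_n=A_\delta\cup G_n,\qquad k_n=\chi(a_1,\dots,a_n),\qquad X_n=\{d\in D\mid d\cap\delta\subseteq a_n\}.
\]
The $X_n$ cover $D$. Given finite sets $F_n\subseteq X_n$, $n\le m$, let $b\in D$ be the union of all their elements. Choose $\beta\ge\delta$ with $b\subseteq\beta$, and put $B=A_\delta\cup((A_\beta\cup b)\setminus\delta)$. Then $(\beta,B)\in T$ extends $(\delta,A_\delta)$, which lies in $S(G_1,\dots,G_m;k_1,\dots,k_m)$ as witnessed by $a_1,\dots,a_m$. By \eqref{eq:suslin}, $(\beta,B)$ lies in this set too. Its witnesses $d_n$ contain $a_n\cup(b\setminus\delta)$, hence every element of $F_n$. This is $(*)$.
\end{proof}

\section{Existence of Extremal Positive Linear Functionals}\label{sec:order}

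The proof of \cite[Thm.~3.9]{S1} separates a vector from the positive cone by adding small multiples of the dominating elements one after another. A colouring records all possible runs of this procedure, and a solution combines them into one convex set.

\begin{theorem}\label{thm:vs}
Let $D$ be tame and $V$ a $D$-bounded Archimedean ordered vector space. Then the order on $V$ is induced by its positive linear functionals. It is induced by the extremal ones if, in addition, $V$ is a vector lattice, or $D$ is a join-semilattice, or $D$ is a countable union of countably directed subsets.
\end{theorem}

\begin{proof}
Let $(v_d)_{d\in D}$ be a dominating net and $v\in V\setminus V^+$. As $V$ is Archimedean, for all $w\notin V^+$ and $d\in D$ there is $k\in\NN$ with $w+v_d/k\notin V^+$. So we can recursively define a colouring $\chi$ such that
\begin{equation}\label{eq:run}
v+\sum_{n=1}^m\frac{v_{d_n}}{\chi(d_1,\dots,d_n)}\notin V^+\qquad\text{for all $m\in\NN$ and $d_1,\dots,d_m\in D$.}
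\end{equation}
Take a solution $(k_n)$, $(X_n)$. In the third of the additional cases, choose the $X_n$ directed by Proposition~\ref{prop:almost}.

Let $P_n$ consist of $0$ and of all $p\in V^+$ for which there is a non-empty finite $F\subseteq X_n$ such that $p\le v_e$ for every upper bound $e$ of $F$. This set is convex and contains $v_d$ for all $d\in X_n$. Let $U$ be the union of the order intervals $[-w,w]$, where $w=\sum_{n=1}^mp_n/k_n$ with $m\in\NN$ and $p_n\in P_n$. Then $U$ is convex, balanced and absorbing. For each such $w$, property $(*)$ gives $d_1,\dots,d_m$ with $p_n\le v_{d_n}$ and $\chi(d_1,\dots,d_n)\le k_n$. By \eqref{eq:run}, $v+U$ is therefore disjoint from $V^+$, that is, $-v\notin U-V^+$.

The Minkowski functional $q$ of the absorbing convex set $U-V^+$ thus fulfils $q(-v)\ge1$. The Hahn--Banach theorem gives a linear functional $\omega\le q$ with $\omega(-v)=q(-v)$. Since $q$ vanishes on $-V^+$ and is at most $1$ on $U$, the functional $\omega$ is positive, $\omega\le 1$ on $U$, and $\omega(v)<0$.

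In each of the additional cases $P_n$ is directed. Indeed, let $p,p'\in P_n$ have the witnesses $F$ and $F'$. An upper bound in $P_n$ is given by $p\vee p'$ in the first case, by $v_e$ with $e=\sup(F\cup F')$ in the second, and by $v_e$ with an upper bound $e\in X_n$ of $F\cup F'$ in the third. So $U$ is directed and Theorem~\ref{thm:S}(\ref{S:cap}) applies.
\end{proof}

The additional assumptions cannot be dropped, as the following example with $D=V^+$ shows. It is a space of martingales in which every point is split again at the next level.

\begin{proposition}\label{prop:noextremal}
There is a directed Archimedean ordered vector space $V$ such that $V^+$ is almost $\sigma$-bounded, but the order on $V$ is not induced by its extremal positive linear functionals.
\end{proposition}

\begin{proof}
Let $Y_0$ be a point. Given $Y_{n-1}$, let $E_n$ be the Banach algebra of bounded families $g=(g_y)_{y\in Y_{n-1}}$ in the real space $L^\infty([0,1])$ with $g_y=0$ for all but countably many $y$. Let $Y_n$ be its character space, so that $E_n=C_0(Y_n)$. For countable $A\subseteq Y_{n-1}$ and measurable $G\subseteq[0,1]$, let $e_{A,G}\in E_n$ be the family that equals the indicator function of $G$ for $y\in A$ and is $0$ otherwise. Put $e_A=e_{A,[0,1]}$. The compact open sets $\{e_A=1\}$ cover $Y_n$. Every element of $E_n$ is supported in one of them, and every countable union of compact subsets of $Y_n$ is contained in one of them.

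There is a continuous map $p\colon Y_n\to Y_{n-1}$ such that $(h\circ p)\,g=(h(y)g_y)_y$ for all $g\in E_n$ and all bounded continuous $h$ on $Y_{n-1}$. On $\{e_A=1\}$ it is dual to the unital homomorphism $C(\overline A)\to e_AE_n$, $h\mapsto(h(y))_{y\in A}$, where $\overline A$ is compact by the above. Let $Y$ be the disjoint union of all $Y_N$, $N\geq 0$. For $g\in E_n$ define $\hat g\colon Y\to\RR$ as $g\circ p^{N-n}$ on $Y_N$ if $N\ge n$, and as $0$ on $Y_N$ if $N<n$. Let $V$ be the pointwise ordered space of all functions
\[
f=c+\sum_{n\ge1}\hat g_n,\qquad c\in\RR,\quad g_n\in E_n,\quad\sup_n\|g_n\|<\infty,\quad\int_0^1(g_n)_y\,\mathrm{d}t=0\ \text{ for all $n$, $y$}.
\]
The sum is finite on every $Y_N$, and $V$ is Archimedean.

Let $S_n\subseteq Y_n$, $n\ge 1$, be countable sets. Each point of $Y_n$ lies in a set $\{e_{A,G}=1\}$ with $G$ an arbitrarily short interval. Taking unions gives $e_n=e_{A_n,G_n}\in E_n$ with $e_n=1$ on $S_n$ and with $G_n$ of measure $|G_n|\le2^{-n}$. Using $c=1$ and $g_n=e_n-|G_n|e_{A_n}$, we obtain
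\begin{equation}\label{eq:bump}
u\in V\qquad\text{with}\qquad u\ge\sum_{n\ge1}\hat e_n .
\end{equation}
Consider countably many $f\in V$ with $|c|\le1$ and $\sup_n\|g_n\|\le1$. Let $S_n$ be the set of $y\in Y_n$ with $(g_{n+1})_y\ne0$ for one of them. Then $|\hat g_{n+1}|\le\hat e_n$, so $|f|\le2+u$ for all of them. It follows that $V$ is directed and that $V^+$ is almost $\sigma$-bounded.

We show that every extremal positive linear functional $\omega$ on $V$ vanishes at $-1\notin V^+$. Otherwise we may assume $\omega(1)=1$. By Theorems~\ref{thm:S}(\ref{S:ext}) and \ref{thm:VL}(\ref{VL:hom}), $\omega$ extends to a lattice homomorphism on the order ideal of $\RR^Y$ generated by $V$. On bounded functions this is the limit along an ultrafilter on $Y$, and by truncation the same holds on the whole ideal. In particular, $g\mapsto\omega(\hat g)$ is either zero on $E_n$ or the evaluation at a point $y_n\in Y_n$. If the latter held for all $n$, then \eqref{eq:bump} with $S_n=\{y_n\}$ would give $\omega(u)=\infty$.

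So let $j\ge0$ be minimal such that this map is zero on $E_{j+1}$, and let $y_0$ be the point of $Y_0$. Given $f\in V$, the compact sets $p^{n-j-1}(\operatorname{supp}g_n)$, $n>j$, all lie in $\{e=1\}$ for one idempotent $e\in E_{j+1}$. The function $\sum_{n>j}\hat g_n$ vanishes on the set $\{\hat e=0\}$, which belongs to the ultrafilter. If $j\geq 1$, then the image of the ultrafilter in $Y_j$ converges to $y_j$. In all cases we get
\[
\omega(f)=f(y_j)=\int_0^1\bigl(f(y_j)+(g_{j+1})_{y_j}\bigr)\,\mathrm{d}t .
\]
The integrand is the restriction of $f$ to $\{e_{\{y_j\}}=1\}\subseteq Y_{j+1}$, so it is positive if $f$ is. Integrating only over $[0,\frac12]$ thus defines a linear functional $\rho$ with $0\le\rho\le\omega$. It is not a multiple of $\omega$, because there is $f\in V$ with $f(y_j)=0$ and $\rho(f)\neq0$. This is a contradiction.
\end{proof}

\section{Representation of Ordered $^*$-Algebras}\label{sec:alg}

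If values in $C^\infty(K)$ are allowed, then a single extremal map induces the order, without any boundedness assumption:

\begin{proposition}\label{prop:Phi}
For every closed ordered $^*$-algebra $\A$ there are a Stonean space $K$ and a linear order embedding $\Phi\colon\AH\to C^\infty(K)$ with $\Phi(\Unit)=1$ that is \emph{pure} in the following sense: if $\rho\colon\AH\to C^\infty(K)$ is linear and both $\rho$ and $\Phi-\rho$ are positive, then $\rho=\mu\Phi$ for some $\mu\in C(K)$ with $0\le\mu\le1$.
\end{proposition}

\begin{proof}
Let $W\supseteq\AH$ be as in Theorem~\ref{thm:VL}(\ref{VL:ded}). Assume that $w\in W^+$ fulfils $w\wedge\Unit=0$, and choose $a\in\AH$ with $w\le a$. For all $\epsilon>0$ we have $2w\le\epsilon^{-1}\Unit+\epsilon a^2$, hence $2w\le\epsilon a^2$ by disjointness. So $w=0$, and $\Unit$ is a weak order unit. By Theorem~\ref{thm:VL}(\ref{VL:MO}) we may regard $W$ as an order ideal of some $C^\infty(K)$ with $\Unit=1$. Let $\Phi$ be the inclusion of $\AH$.

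Given $\rho$, both $\rho$ and $\Phi-\rho$ take values in $W$. By Theorem~\ref{thm:VL}(\ref{VL:Kan}) they extend to positive linear maps $L,L'\colon W\to W$. Whenever $a\le w\le a'$ with $a,a'\in\AH$, also $a\le(L+L')w\le a'$. So $L+L'$ is the identity, and $|Lw|\le|w|$ for all $w\in W$. Hence $L$ commutes with multiplication by the indicator function of any clopen set $G\subseteq K$. Put $\mu=L1$. If $\alpha\le w\le\beta$ on $G$ with $\alpha,\beta\in\RR$, it follows that $\alpha\mu\le Lw\le\beta\mu$ on $G$. By continuity, $Lw=\mu w$ at all points where $w$ is finite.
\end{proof}

We extend $\Phi$ to a complex linear map $\A\to\mathcal{R}_K$.

\subsection{Representation as Operators}

A \emph{pre-Hilbert module} over $\mathcal{R}_K$ is an $\mathcal{R}_K$-module $\Dom$ with an $\mathcal{R}_K$-valued Hermitian sesquilinear form such that $\skal{\phi}{\phi}$ is positive and non-zero for $\phi\ne0$. Its adjointable endomorphisms form a $^*$-algebra $\mathcal{L}^*(\Dom)$, in which a Hermitian $a$ is called positive if $\skal{\phi}{a\phi}\ge0$ for all $\phi\in\Dom$. If $K$ is a point, these are the usual notions. The next proof is the GNS construction for modules, compare \cite{Pas}.

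\begin{theorem}\label{thm:module}
An ordered $^*$-algebra $\A$ is closed if and only if there are a Stonean space $K$, a pre-Hilbert module $\Dom$ over $\mathcal{R}_K$ and a unital $^*$-homomorphism $\pi\colon\A\to\mathcal{L}^*(\Dom)$ that is an order embedding. In this case one can arrange that $\Dom$ is the $\mathcal{R}_K$-span of $\pi(\A)\Omega$ for a vector $\Omega$ such that $a\mapsto\skal{\Omega}{\pi(a)\Omega}$ is a pure order embedding.
\end{theorem}

\begin{proof}
The existence of $\pi$ implies that $\A$ is closed, because $C^\infty(K)$ is Archimedean. Conversely, let $\A$ be closed and $\Phi$ as in Proposition~\ref{prop:Phi}. On $\A\otimes_\CC\mathcal{R}_K$ define $\skal{a\otimes r}{b\otimes s}=r^*s\,\Phi(a^*b)$, and let $\A$ act by left multiplication.

Let $c\in\AH^+$ and $\phi=\sum_ia_i\otimes r_i$. All $r_i$ and all $\Phi(a_i^*ca_j)$ are finite on a common dense open set. At each of its points the matrix $(\Phi(a_i^*ca_j))_{ij}$ is positive semidefinite, since
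\[
\sum\nolimits_{i,j}\overline{\lambda_i}\lambda_j\Phi(a_i^*ca_j)=\Phi(b^*cb)\ge0\qquad\text{for $b=\sum\nolimits_i\lambda_ia_i$ with $\lambda_i\in\CC$.}
\]
Therefore $\skal{\phi}{c\phi}\ge0$. In particular the form is positive semidefinite, and the Cauchy--Schwarz inequality holds pointwise on dense open sets. So the vectors with $\skal{\phi}{\phi}=0$ are precisely those orthogonal to all vectors, and they form an $\A$-invariant submodule. Let $\Dom$ be the quotient, $\pi$ the induced action and $\Omega$ the class of $\Unit\otimes1$. Then $\pi$ is a positive unital $^*$-homomorphism. It is an order embedding because $\skal{\Omega}{\pi(a)\Omega}=\Phi(a)$.
\end{proof}

\subsection{Representation as Functions}

In the radical commutative case the same map $\Phi$ is a representation by almost everywhere finite functions. A representation of this kind is known from \cite{S2}. We include the short proof, which is that of \cite[Thm.~4.25]{S1} with enlarged scalars.

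\begin{lemma}\label{lem:mult}
If $\A$ is closed, radical and commutative, then $\Phi$ is multiplicative.
\end{lemma}

\begin{proof}
Let $a\in\AH$ and $s=\Unit+a^2$. The subspace $s\AH$ is majorizing because $c\le s(\Unit+c^2)$ for $c\in\AH$. As $\A$ is radical, $sb\mapsto\Phi(b)$ is well-defined and positive on it. Let $\rho\colon\AH\to C^\infty(K)$ be a positive extension. For $b\ge0$ we have $\rho(b)\le\rho(sb)=\Phi(b)$, so $\rho=\mu\Phi$ by purity. Thus $\mu\Phi(sb)=\Phi(b)$ for all $b\in\AH$, and in particular $\mu\Phi(s)=1$. This gives $\Phi(sb)=\Phi(s)\Phi(b)$, and the elements $s$ of this form span $\A$.
\end{proof}

\begin{proposition}\label{prop:functions}
Let $D$ be tame. Then every $D$-bounded closed radical commutative ordered $^*$-algebra $\A$ has a faithful representation as functions.
\end{proposition}

\begin{proof}
Let $W$ be the order ideal of $C^\infty(K)$ generated by $\Phi(\AH)$. It is a $D$-bounded Archimedean vector lattice, so by Theorem~\ref{thm:vs} its order is induced by its extremal positive linear functionals. By Lemma~\ref{lem:mult}, $W$ is also a unital subalgebra, and its complexification is a radical commutative ordered $^*$-algebra. This has a faithful representation as functions by Theorem~\ref{thm:S}(\ref{S:fun}), which we compose with $\Phi$.
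\end{proof}

\subsection{Necessity of Tameness}

We now associate an algebra with every colouring. The construction is modelled on the forcing that makes $D$ countable, but no forcing is used.

Let $D$ be a directed set that is not countably bounded, and fix an unbounded increasing sequence $(e_j)_{j\in\NN}$ in $D$. The number $\ell(d)$ of indices $j$ with $e_j\le d$ is finite, and $\ell$ is increasing and unbounded on $D$. Give $Z=D^\NN$ the product of the discrete topologies. Let $\mathcal{F}$ be the $^*$-algebra of locally constant complex functions defined on dense open subsets of $Z$, where functions are identified and compared pointwise on dense open sets. It is radical and commutative, and its Hermitian elements form a vector lattice. It is also closed, because an inequality between two locally constant functions that holds on a dense set holds on their whole common domain. We write $[P]$ for the indicator function of a condition $P$ on $z\in Z$.

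Given a colouring $\chi$ of $D$, define elements of $\mathcal{F}$ by
\begin{gather*}
\kappa_n(z)=\chi(z_1,\dots,z_n),\qquad f_d(z)=\min\{n\in\NN\mid d\le z_n\},\\
g_d=\bigl(1+f_d+\kappa_1+\dots+\kappa_{\ell(d)}\bigr)^{\ell(d)+1}.
\end{gather*}
Note that $f_d$ is indeed defined and locally constant on a dense open set. The net $(g_d)_{d\in D}$ is increasing and $g_d\ge2^{\ell(d)+1}$. If $d''\ge d,d'$ and $\ell(d'')>\ell(d)+\ell(d')$, then $g_d+g_{d'}\le g_dg_{d'}\le g_{d''}$. Therefore
\[
\A_\chi=\{a\in\mathcal{F}\mid |a|\le g_d\text{ for some }d\in D\}
\]
is a non-zero $D$-bounded closed radical commutative ordered $^*$-algebra. Its Hermitian elements form a vector lattice, and it contains all $f_d$, all $\kappa_n$ and all bounded elements of $\mathcal{F}$. For a state $\omega$ on $\A_\chi$, an $\NN$-valued $f\in\A_\chi$ and $N\in\NN$ we have
\begin{equation}\label{eq:markov}
\omega([f>N])\le\omega(f)/N .
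\end{equation}

\begin{lemma}\label{lem:solution}
If $\A_\chi$ has a multiplicative state, then $\chi$ has a solution.
\end{lemma}

\begin{proof}
A multiplicative state $\omega$ takes only the values $0$ and $1$ on idempotents. By \eqref{eq:markov}, for every $\NN$-valued $f\in\A_\chi$ there is thus $k\in\NN$ with $\omega([f=k])=1$. Choose $k_n$ with $\omega([\kappa_n=k_n])=1$, and put $X_n=\{d\in D\mid\omega([f_d=n])=1\}$. These sets cover $D$. Given finite sets $F_n\subseteq X_n$, $n\le m$, the product of the idempotents $[\kappa_n=k_n]$ and $[f_d=n]$ with $n\le m$ and $d\in F_n$ is mapped to $1$. So it is non-zero at some $z\in Z$, and $(*)$ holds with $d_n=z_n$.
\end{proof}

A state on a commutative algebra of unbounded functions need not give rise to a multiplicative one. The next lemma overcomes this by using a second state, on a second algebra, to average upper bounds.

\begin{lemma}\label{lem:twostates}
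If $\A_\chi$ has a state for every colouring $\chi$ of $D$, then $\A_\chi$ has a multiplicative state for every $\chi$.
\end{lemma}

\begin{proof}
Fix $\chi$ and a state $\omega$ on $\A_\chi$. Define a second colouring by $\chi'(d_1,\dots,d_n)=\lceil\omega(g_{d_n})\rceil$, write $\kappa'_n$ for the corresponding functions, and let $\omega'$ be a state on $\A_{\chi'}$. The symbol $g_d$ will always refer to $\chi$. For $n,N\in\NN$ put
\[
Q_{n,N}=\bigl\{d\in D\bigm|\omega'([d\le z_n\text{ and }\kappa'_n\le N])\ge1/N\bigr\}.
\]
These sets cover $D$. Indeed, by \eqref{eq:markov}, for $d\in D$ there is $n$ with $\omega'([f_d=n])>0$, and then
\[
\omega'([d\le z_n\text{ and }\kappa'_n\le N])\ge\omega'([f_d=n])-\omega'(\kappa'_n)/N\ge1/N
\]
for all large $N$.

Let $F\subseteq Q_{n,N}$ be finite and non-empty. For $S\subseteq F$ put
\[
t_S=\omega'\bigl([F\cap\down z_n=S\text{ and }\kappa'_n\le N]\bigr).
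\]
Then $\sum_St_S\le1$, and $\sum_{S\ni d}t_S\ge1/N$ for every $d\in F$. If $t_S>0$, then some $z\in Z$ satisfies the condition in brackets, so $c_S=z_n$ is an upper bound of $S$ with $\omega(g_{c_S})\le N$. The element $h=\sum_{t_S>0}t_Sg_{c_S}$ of $\A_\chi$ thus fulfils $\omega(h)\le N$ and $h\ge g_d/N$ for all $d\in F$. Consequently,
\begin{equation}\label{eq:sup}
\omega\Bigl(\sup_{d\in F}g_d\Bigr)\le N^2 .
\end{equation}

Partition $D$ into sets $R_j$, $j\in\NN$, with $R_j\subseteq Q_{n_j,N_j}$ for suitable $n_j$ and $N_j$. For finite $F\subseteq D$ put
\[
w_F=\sum_{j\in\NN}2^{-j}N_j^{-2}\sup_{d\in F\cap R_j}g_d ,
\]
where an empty supremum is $0$. These elements increase with $F$, and $\omega(w_F)\le1$ by \eqref{eq:sup}. So $U=\bigcup_F[-w_F,w_F]$ is absorbing, balanced and directed, and $\omega\le1$ on $U$. Theorem~\ref{thm:S}(\ref{S:cap}) with $v=-\Unit$ yields a pure state on $\A_\chi$ after normalization. It is multiplicative by Theorem~\ref{thm:S}(\ref{S:fun}).
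\end{proof}

\begin{theorem}\label{thm:main}
For a directed set $D$ the following are equivalent:
\begin{enumerate}
\item\label{M:tame} $D$ is tame.
\item\label{M:vs} The order of every $D$-bounded Archimedean ordered vector space is induced by its positive linear functionals.
\item\label{M:op} Every $D$-bounded closed ordered $^*$-algebra has a faithful representation as operators.
\item\label{M:fun} Every $D$-bounded closed radical commutative ordered $^*$-algebra has a faithful representation as functions.
\item\label{M:state} Every non-zero $D$-bounded closed radical commutative ordered $^*$-algebra has a state.
\end{enumerate}
If $D$ is a join-semilattice, then they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{5}
\item\label{M:ex} The order of every $D$-bounded Archimedean ordered vector space is induced by its extremal positive linear functionals.
\end{enumerate}
\end{theorem}

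\begin{proof}
By Theorem~\ref{thm:vs}, (\ref{M:tame}) implies (\ref{M:vs}), and for join-semilattices also (\ref{M:ex}), which trivially implies (\ref{M:vs}). By Theorem~\ref{thm:S}(\ref{S:op}), (\ref{M:vs}) implies (\ref{M:op}). By Proposition~\ref{prop:functions}, (\ref{M:tame}) implies (\ref{M:fun}). Vector states and point evaluations show that each of (\ref{M:op}) and (\ref{M:fun}) implies (\ref{M:state}).

Finally, assume (\ref{M:state}). If $D$ is countably bounded, then it is tame by Proposition~\ref{prop:almost}. Otherwise the algebras $\A_\chi$ are defined and have states, so every colouring has a solution by Lemmas~\ref{lem:twostates} and \ref{lem:solution}.
\end{proof}

For $D=\NN$ we recover the three theorems of \cite{S1} recalled in the introduction. The choice $D=\AH^+$ gives a criterion that does not refer to a net:

\begin{corollary}
Let $\A$ be an ordered $^*$-algebra such that $\AH^+$ is almost $\sigma$-bounded, or more generally tame. Then $\A$ has a faithful representation as operators if and only if it is closed. It has a faithful representation as functions if and only if it is closed, radical and commutative.
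\end{corollary}

This assumption is strictly weaker than $\sigma$-boundedness. For an uncountable set $I$, take the algebra of functions $a$ on $I\times\NN$ that are constant outside a countable set and fulfil $|a(i,n)|\le rn^r$ for some $r\in\NN$. The positive elements with a given $r$ form a countably bounded set. But any countably many elements are constant on a common row $\{i\}\times\NN$, so they cannot dominate the algebra.

Combining Theorems~\ref{thm:main} and \ref{thm:pid} shows in which sense this explicit condition is optimal:

\begin{corollary}
Under PID, each of the statements (\ref{M:vs})--(\ref{M:state}) of Theorem~\ref{thm:main} holds if and only if $D$ is almost $\sigma$-bounded. If there is a coherent Suslin tree, then all six statements hold for a lattice $D$ that is not almost $\sigma$-bounded. If a supercompact cardinal is consistent, the necessity of almost $\sigma$-boundedness is therefore independent of ZFC.
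\end{corollary}

The negative results for $\NN^\NN$ and for the finite subsets of $\omega_1$ in Example~\ref{ex:tame} need no additional axiom. In the latter case, take an algebra without states from Theorem~\ref{thm:main} and pass to the unital $^*$-subalgebra generated by a dominating net. A state on it would extend by Theorem~\ref{thm:VL}(\ref{VL:Kan}). So there is a non-zero closed radical commutative ordered $^*$-algebra with $\aleph_1$ generators and no state, and the restriction to countably many generators in \cite[Prop.~4.12]{S1} is sharp.

One case is not settled here. If $D$ is not a join-semilattice, then tameness remains necessary for statement~(\ref{M:ex}), but by Proposition~\ref{prop:noextremal} it is not sufficient. We do not know the exact range of (\ref{M:ex}) among such $D$, nor whether a space as in that proposition can be the Hermitian part of an ordered $^*$-algebra.

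\end{document}
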